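\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cls}[1]{\textsf{\upshape #1}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\BB}{\mathbb B}
\newcommand{\QQ}{\mathbb Q}

\title{Bisimilarity on Graphs of Bounded Tree Width Is in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bisimilarity is the standard notion of behavioural equivalence for transition systems. Its counting variant is the equivalence computed by Colour Refinement, the 1-dimensional Weisfeiler-Leman algorithm. Both are \cls{P}-complete. Ganardi, G\"oller, and Lohrey (CSL 2016) left open whether bisimilarity can be parallelised on systems of bounded tree width.

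We show that it can: on such systems, bisimilarity is in $\cls{AC}^1$, and its counting and probabilistic variants are in $\cls{TC}^1$. Colour Refinement is in \cls{NC} even on graphs of bounded clique width, where ordinary bisimilarity turns out to be \cls{P}-complete.

Our method also closes complexity gaps for succinct inputs. Bisimilarity of hierarchical systems is \cls{PSPACE}-complete, and so are bisimilarity and unordered isomorphism of trees given by non-linear straight-line grammars. The best previous upper bound for these problems was \cls{EXPTIME}.
\end{abstract}

\section{Introduction}

Two states of a transition system are \emph{bisimilar} if each can match every transition of the other in such a way that the resulting states are again bisimilar \cite{mil89,par81}. Computing this relation is a basic step in verification, where it is used to compare and to minimise systems. If transitions are counted rather than just matched, one obtains the stable partition of \emph{Colour Refinement}, the 1-dimensional Weisfeiler-Leman (WL) algorithm. If their probabilities are added, one obtains probabilistic bisimilarity of Markov chains \cite{larsko91}.

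All three relations can be computed in polynomial time by refining a partition until it is stable (see, for example, \cite{paitar87}). This procedure is slow in parallel, since it takes a linear number of rounds even on a path; see \cite{gromarvin23,kiemck20} for stronger lower bounds. Indeed, all three problems are \cls{P}-complete \cite{balgabsan92,chebrewor12,gro99}. Hence, unless $\cls{NC}=\cls{P}$, fast parallel algorithms exist only for restricted inputs.

Ganardi, G\"oller, and Lohrey \cite{gangolloh16} studied restrictions on the underlying graph. They proved that bisimilarity of trees is complete for logarithmic space, and that the problem is in $\cls{AC}^1$ when one of the two systems is a tree. They also proved that the closely related simulation preorder is \cls{P}-complete already for bounded path width. They left open whether bisimilarity on systems of bounded tree width is in \cls{NC}. To our knowledge, no upper bound better than \cls{P} was known even for bounded path width. The logspace version of Courcelle's Theorem \cite{elbjaktan10} does not apply, because bisimilarity can compare the lengths of two paths and is therefore not definable in monadic second-order logic.

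The question has a counterpart for succinct inputs. A \emph{hierarchical system} consists of modules that call each other without recursion, and it may describe exponentially many states. Brenguier, G\"oller, and Sankur \cite{bregolsan12} showed that bisimilarity of such systems is \cls{PSPACE}-hard, while expanding the system gives an \cls{EXPTIME} algorithm. Lohrey, Maneth, and Peternek \cite{lohmanpet15} obtained the same two bounds for bisimilarity and for unordered isomorphism of trees given by non-linear straight-line grammars.

Much more is known about the parallel complexity of isomorphism. Grohe and Verbitsky \cite{grover06} showed that WL of constant dimension identifies graphs of bounded tree width in logarithmically many iterations. Grohe and Kiefer \cite{grokie21} proved this for planar graphs, and Levet, Rombach, and Sieger \cite{levromsie23} for graphs of bounded rank width. These results concern a finer equivalence than that of Colour Refinement, and they do not tell us which non-isomorphic graphs Colour Refinement fails to distinguish.

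\paragraph*{Our results}

We answer the question of Ganardi, G\"oller, and Lohrey. We treat all variants together by allowing transitions to carry weights, which are either Boolean or rational.

\begin{theorem}\label{thm:main}
For every $k$, the bisimilarity relation of a labelled transition system of tree width at most $k$ can be computed in $\cls{AC}^1$. For systems with rational weights, it can be computed in $\cls{TC}^1$.
\end{theorem}

Rational weights can be subtracted, and this allows us to handle dense systems as well. A \emph{layout} is a binary tree on the states whose width is measured by the ranks of its cuts (see Section~\ref{sec:width}). Every clique-width expression provides one.

\begin{theorem}\label{thm:dense}
For every $k\ge1$, the following holds.
\begin{enumerate}
\item Given a system with rational weights and a layout of width at most $k$, the bisimilarity relation can be computed in $\cls{TC}^1$.
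\item Given only a vertex-coloured undirected graph of clique width at most $k$, the stable partition of Colour Refinement can be computed in $\cls{AC}^2$.
\end{enumerate}
\end{theorem}

The algorithm behind Theorem~\ref{thm:main} can be run on a succinct input without expanding it. This closes the gaps mentioned above.

\begin{theorem}\label{thm:hier}
Bisimilarity of hierarchical systems is \cls{PSPACE}-complete, both for Boolean and for rational weights.
\end{theorem}

\begin{corollary}\label{cor:grammar}
Unordered isomorphism and bisimilarity of rooted trees given by non-linear straight-line grammars are \cls{PSPACE}-complete.
\end{corollary}

Finally, we show that Theorem~\ref{thm:dense} has no Boolean analogue and that Theorem~\ref{thm:main} does not extend to silent transitions, unless $\cls{NC}=\cls{P}$.

\begin{theorem}\label{thm:hard}
There is a constant $k$ such that the following problems are \cls{P}-complete over a fixed set of labels.
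\begin{enumerate}
\item Bisimilarity of labelled transition systems of clique width at most $k$, even if a $k$-expression is given.
\item Weak bisimilarity of labelled transition systems of path width at most $k$.
\end{enumerate}
\end{theorem}

The plan of our proof is that of Grohe and Kiefer \cite{grokie21}. We rebalance a decomposition so that its height becomes logarithmic while its interfaces stay bounded. We then range over all ways of describing an interface by constantly many vertices, spending constant depth on each level. The obstacle is that an isomorphism maps a small separator to a small separator, whereas a bisimulation may relate a single state to states all over the system.

We overcome this in three steps. First, everything that the rest of the system contributes to bisimilarity inside a set with a small interface can be expressed by a few \emph{pairs of bisimilar states within that set}. We call such a list \emph{advice}. Second, we recurse on unions of two pieces of the decomposition, so that any two states are compared somewhere on each level. Third, we check each guess with a local test, which makes wrong advice for the smaller sets harmless. The soundness of the test is an instance of bisimulation up to bisimilarity \cite{mil89}. The closest precedent for advice that we know of is the work of Ku\v{c}era and Mayr \cite{kucmay10}, who compare a pushdown system with a finite system by assigning states of the latter to the exits of the former.

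\section{Preliminaries}\label{sec:prelim}

We write $n$ for the size of the input. The classes $\cls{AC}^i$ consist of the functions computed by logspace-uniform circuits of polynomial size and depth $O(\log^i n)$ with unbounded fan-in. For $\cls{TC}^i$, threshold gates are allowed as well. We use the inclusions $\cls{L}\subseteq\cls{NL}\subseteq\cls{AC}^1\subseteq\cls{TC}^1\subseteq\cls{AC}^2\subseteq\cls{NC}$. Iterated sums, iterated products, and comparisons of rationals given in binary are in $\cls{TC}^0$ \cite{hesallbar02}.

\subsection{Systems and Bisimilarity}

Let $M$ be one of the commutative monoids $\BB:=(\{0,1\},\vee)$ and $(\QQ,+)$. We write both operations additively. A \emph{system} over $M$ consists of a finite set $V$ of \emph{states}, a finite set $A$ of \emph{labels}, and a function $W_a\colon V\times V\to M$ for every $a\in A$. If $W_a(u,v)\ne0$, there is an \emph{$a$-transition} from $u$ to $v$, and $v$ is a \emph{successor} of $u$. A colour $c$ of a state is represented by a loop with label $c$ and weight $1$.

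Let $R$ be an equivalence relation on a set $Z\subseteq V$. By $V/R$, we denote the partition of $V$ into the classes of $R$ and the singletons $\{x\}$ for $x\notin Z$. The \emph{signature} of a state $u\in V$ is the vector
\[
\sig_R(u):=\Big(\sum_{v\in C}W_a(u,v)\Big)_{a\in A,\;C\in V/R}.
\]
If $F\supseteq R$ is an equivalence relation on $V$, then $V/R$ refines $V/F$. So there is a map $\pi_{R,F}$, which adds up coordinates and is linear for $M=\QQ$, such that
\begin{equation}\label{eq:coarsen}
\sig_F(u)=\pi_{R,F}\big(\sig_R(u)\big)\qquad\text{for all }u\in V.
\end{equation}
An equivalence relation $F$ on $V$ is \emph{stable} if $\sig_F(u)=\sig_F(v)$ for all $(u,v)\in F$. By \eqref{eq:coarsen}, two stable relations generate a stable relation. Hence there is a largest one. We call it \emph{bisimilarity} and denote it by $\sim$. Its restriction to $Z$ is denoted by $\sim_Z$. To compare two systems, we take their disjoint union.

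Systems over $\BB$ are labelled transition systems, and $\sim$ is their usual strong bisimilarity. For the adjacency matrix of a coloured graph, read over $\QQ$, the relation $\sim$ is the stable partition of Colour Refinement. For a labelled Markov chain, it is probabilistic bisimilarity.

\begin{lemma}\label{lem:upto}
Let $R$ be an equivalence relation on $Z\subseteq V$, and let $F$ be the equivalence relation on $V$ generated by $R$ and $\sim$. If $\sig_F(u)=\sig_F(v)$ for all $(u,v)\in R$, then $R\subseteq{\sim}$.
\end{lemma}

\begin{proof}
By \eqref{eq:coarsen}, the equation also holds whenever $u\sim v$. By transitivity, it holds for all $(u,v)\in F$. So $F$ is stable, and $R\subseteq F\subseteq{\sim}$.
\end{proof}

In particular, $u\sim v$ holds if and only if $\sig_\sim(u)=\sig_\sim(v)$.

\subsection{Width Measures}\label{sec:width}

We measure the interface of a set $X\subseteq V$ in two ways. The \emph{frontier} $\partial X$ is the set of states in $X$ that have a successor outside $X$. For $M=\QQ$, the \emph{rank} $\rk(X)$ is the rank over $\QQ$ of the matrix with rows $u\in X$, columns $(a,v)\in A\times(V\setminus X)$, and entries $W_a(u,v)$. For all $X,Y\subseteq V$, we have
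\begin{equation}\label{eq:subadd}
\partial(X\cup Y)\subseteq\partial X\cup\partial Y
\qquad\text{and}\qquad
\rk(X\cup Y)\le\rk(X)+\rk(Y).
\end{equation}

A \emph{tree decomposition} of a system assigns a \emph{bag} $\beta(t)\subseteq V$ to each node $t$ of a tree. The two ends of each transition must share a bag, and the nodes whose bags contain a given state must form a non-empty subtree. The \emph{tree width} is the least $k$ for which there is such a decomposition with bags of size at most $k+1$. For \emph{path width}, the tree has to be a path.

\begin{theorem}[\cite{elbjaktan10}]\label{thm:ejt}
For every $k$, there is a logspace algorithm that, given a graph of tree width at most $k$, computes a tree decomposition with bags of size at most $k+1$.
\end{theorem}

A \emph{binary tree} is a rooted tree in which all inner nodes have two children. We write $L(t)$ for the set of leaves below a node $t$. A \emph{layout} of a system over $\QQ$ is a binary tree with leaf set $V$. Its \emph{width} is the maximum of $\rk(L(t))$ and $\rk(V\setminus L(t))$ over all nodes $t$.

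A \emph{$k$-expression} builds a graph from single vertices that carry one of $k$ marks. The operations are disjoint union, changing all marks $i$ to $j$, and inserting all edges (with a given label) from vertices marked $i$ to vertices marked $j$. The \emph{clique width} is the least $k$ for which there is a $k$-expression \cite{couola00}. Vertices with the same mark in a subexpression have the same neighbours outside it. Thus, for a vertex-coloured graph, the union operations of a $k$-expression form a layout of width at most $k$.

\section{Bisimilarity Inside a Set of States}\label{sec:advice}

Let $Z\subseteq V$. The relation $\sim_Z$ depends on the entire system, since transitions may leave $Z$. In this section, we show that a short list of facts suffices to account for this dependence.

\emph{Advice} for $Z$ is a list $\alpha=((x_1,y_1),\dots,(x_j,y_j))$ of pairs of states in $Z$, and $j\geq0$ is its \emph{length}. It is \emph{honest} if $x_i\sim y_i$ for all $i$. For $u\in Z$, we let $\alpha(u):=y_i$ for the least $i$ with $x_i=u$, and $\alpha(u):=u$ if there is no such $i$. We consider two tests for a relation $R\subseteq Z^2$. Both require $R$ to be an equivalence relation on $Z$.
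\begin{itemize}
\item $R$ passes the \emph{substitution test} for $\alpha$ if $\sig_R(\alpha(u))=\sig_R(\alpha(v))$ for all $(u,v)\in R$.
\item For $M=\QQ$, it passes the \emph{span test} for $\alpha$ if, for all $(u,v)\in R$, the vector $\sig_R(u)-\sig_R(v)$ is a linear combination of the vectors $\sig_R(x_i)-\sig_R(y_i)$.
\end{itemize}
Neither test refers to $\sim$.

\begin{lemma}\label{lem:sound}
If $\alpha$ is honest and $R$ passes one of the two tests for $\alpha$, then $R\subseteq{\sim}$.
\end{lemma}

\begin{proof}
Let $F$ be generated by $R$ and $\sim$. Since $\alpha$ is honest, \eqref{eq:coarsen} yields $\sig_F(x_i)=\sig_F(y_i)$ for all $i$. Let $(u,v)\in R$. If $R$ passes the substitution test, then
\[
\sig_F(u)=\sig_F(\alpha(u))=\sig_F(\alpha(v))=\sig_F(v),
\]
where the middle equation follows by applying $\pi_{R,F}$. If $R$ passes the span test, then applying $\pi_{R,F}$ expresses $\sig_F(u)-\sig_F(v)$ as a linear combination of zero vectors. In both cases, Lemma~\ref{lem:upto} applies.
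\end{proof}

We call advice \emph{correct} for a test if it is honest and $\sim_Z$ passes the test for it.

\begin{lemma}\label{lem:frontier}
Every set $Z$ has correct advice of length at most $|\partial Z|$ for the substitution test.
\end{lemma}

\begin{proof}
Let $R:={\sim_Z}$. In each class $K$ of $R$, choose a state $y_K$, and choose it outside $\partial Z$ if possible. Let $\alpha$ consist of the pairs $(x,y_K)$ for all classes $K$ and all $x\in K\cap\partial Z$. This advice is honest and has length $|\partial Z|$.

Let $u,v$ belong to a class $K$. If $K\subseteq\partial Z$, then $\alpha(u)=y_K=\alpha(v)$, and there is nothing to prove. Otherwise, $\alpha(u)$ and $\alpha(v)$ lie in $K\setminus\partial Z$, so all their successors are in $Z$. Their $R$-signatures therefore vanish on the singletons outside $Z$. On a class $C$ of $R$, they take the values that their $\sim$-signatures take on the $\sim$-class containing $C$. As $\alpha(u)\sim\alpha(v)$, these values agree.
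\end{proof}

\begin{lemma}\label{lem:rank}
If $M=\QQ$, then every set $Z$ has correct advice of length at most $\rk(Z)$ for the span test.
\end{lemma}

\begin{proof}
Let $R:={\sim_Z}$, and let $D$ be the vector space spanned by the differences $\sig_R(u)-\sig_R(v)$ with $(u,v)\in R$. A basis of $D$ chosen among these differences gives correct advice. So it suffices to show that $\dim D\le\rk(Z)$.

Consider the projection of $D$ to the coordinates $(a,\{x\})$ with $x\notin Z$. Its image lies in the row space of the matrix that defines $\rk(Z)$. We claim that it is injective. Suppose that $d\in D$ vanishes on all these coordinates. Since $\sim$ is stable, $\pi_{R,\sim}$ maps all generators of $D$ to zero, and so $\pi_{R,\sim}(d)=0$. Distinct classes of $R$ lie in distinct classes of $\sim$. Hence each of the remaining coordinates of $d$ is equal to a coordinate of $\pi_{R,\sim}(d)$, and $d=0$.
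\end{proof}

\section{Decomposition into Pieces}\label{sec:pieces}

A \emph{hierarchy} of \emph{height} $h$ on a set $V$ consists of families $\mathcal P_0,\dots,\mathcal P_h$ of subsets of $V$, called the \emph{pieces} of \emph{levels} $0,\dots,h$. We require that $\mathcal P_0=\{V\}$, and that each piece of a level $d<h$ comes with at most three pieces of level $d+1$, its \emph{children}, whose union it is. Pieces may overlap.

The next lemma is a form of the classical balancing argument for trees \cite{bod89,bre74}; see also \cite{elbjaktan10,grokie21}. A \emph{segment} of a binary tree is a set of the form $L(t)$, or of the form $L(t)\setminus L(s)$ for a proper descendant $s$ of $t$.

\begin{lemma}[Folklore]\label{lem:balance}
Given a binary tree with $m$ leaves, one can compute in logarithmic space a hierarchy of height $2\lceil\log m\rceil$ on its leaf set such that all pieces are segments and all pieces of the last level are singletons.
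\end{lemma}

\begin{proof}
We define the children of a segment $X$, omitting empty ones. If $|X|=1$, its only child is $X$. Suppose that $|X|\ge2$.

\smallskip\noindent\textit{Case 1: $X=L(t)$.} Let $x$ be the lowest node in the subtree of $t$ with $|L(x)|>|X|/2$. It is an inner node, say with children $x_1,x_2$. The children of $X$ are $L(t)\setminus L(x)$, $L(x_1)$, and $L(x_2)$. All have size at most $|X|/2$.

\smallskip\noindent\textit{Case 2: $X=L(t)\setminus L(s)$.} Let $x$ be the lowest node on the path from $t$ to $s$ with $|L(x)\setminus L(s)|>|X|/2$. Then $x\ne s$. Let $x_1$ be the child of $x$ on this path, and let $x_2$ be its other child. The children of $X$ are $L(t)\setminus L(x)$, $L(x_1)\setminus L(s)$, and $L(x_2)$. The first two have size at most $|X|/2$, and the third is a singleton or falls under Case~1.

\smallskip
Thus, after two steps, every piece is a singleton or has at most half the original size. A segment is named by at most two nodes, and the names of its children are computable in logarithmic space. To list the pieces of level $d$, we start at the root piece and, for each leaf, move $d$ times to the child containing that leaf. Only the current name has to be stored.
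\end{proof}

\begin{lemma}\label{lem:hierarchies}
For every $k$, the following hierarchies of height $O(\log n)$ on the states of a system can be computed in logarithmic space.
\begin{enumerate}
\item From a system of tree width at most $k$, a hierarchy in which all pieces $X$ satisfy $|\partial X|\le2(k+1)$ and the pieces of the last level have size at most $k+1$.
\item From a layout of width at most $k$, a hierarchy in which all pieces $X$ satisfy $\rk(X)\le2k$ and the pieces of the last level are singletons.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, compute a tree decomposition by Theorem~\ref{thm:ejt} and root it. Give each inner node an additional leaf child with the same bag, and replace each node with more than two children by a binary tree of copies. Now the tree is binary, and every bag occurs at a leaf. Apply Lemma~\ref{lem:balance} and replace each segment by the union of the bags at its leaves.

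Let $X$ be the piece obtained from $L(t)\setminus L(s)$, and let $u\in X$ have a successor $v\notin X$. Then $u$ occurs at a leaf inside the segment. Together with $v$, it also occurs at a leaf outside the segment. The path between these leaves passes through $t$ or $s$. Hence $\partial X\subseteq\beta(t)\cup\beta(s)$. For a segment $L(t)$, we get $\partial X\subseteq\beta(t)$ in the same way.

For the second part, apply Lemma~\ref{lem:balance} to the layout. The complement of $X=L(t)\setminus L(s)$ is the union of $V\setminus L(t)$ and $L(s)$. Splitting the columns accordingly gives $\rk(X)\le\rk(L(t))+\rk(V\setminus L(s))\le2k$.
\end{proof}

For undirected graphs, we can dispense with the layout. The construction parallelises the approximation scheme of Oum and Seymour \cite{oumsey06}; a related \cls{NC} algorithm is given in \cite{dasetal18}. The description of cuts of small rank by reachability also appears in \cite{bojetal25}. We use that, for an undirected graph, the function $\rk$ is invariant under complementing its argument and is submodular, that is, $\rk(X\cap Y)+\rk(X\cup Y)\le\rk(X)+\rk(Y)$. The proof of this in \cite{oumsey06} rests on a rank inequality that holds over every field.

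\begin{lemma}\label{lem:nolayout}
Let $k\ge1$. Given an undirected graph that has a layout of width at most $k$, one can compute in $\cls{AC}^2$ a hierarchy of height $O(\log n)$ in which all pieces have rank at most $7k$ and the pieces of the last level are singletons.
\end{lemma}

\begin{proof}
Let $W$ be the adjacency matrix. For $S\subseteq V$ with $|S|\ge2$, call a set $U\subseteq V$ \emph{balanced} if $|S|/3\le|S\cap U|\le2|S|/3$, and \emph{light} if $|S\cap U|<|S|/3$. We first show how to find a balanced set of rank at most $k$ in $\cls{AC}^1$. Such a set $U^*$ exists: in the layout, take the lowest node $t$ with $|S\cap L(t)|>2|S|/3$, and then the child of $t$ with more elements of $S$ below it.

Consider all pairs of disjoint sets $I,J\subseteq V$ with $|I|=|J|\le k$ such that the submatrix $W[I,J]$ is non-singular, including $I=J=\emptyset$. For each of them, define a directed graph on $V\setminus(I\cup J)$ with an arc from $u$ to $v\ne u$ if $W[I\cup\{u\},J\cup\{v\}]$ is non-singular. By taking the Schur complement of $W[I,J]$, we see that a set $U$ with $I\subseteq U\subseteq V\setminus J$ has rank $|I|$ if and only if no arc leaves $U\setminus I$. Let $\mathcal U$ consist of $I$ and, for every vertex $v$ of the directed graph, the union of $I$ with the set of vertices reachable from $v$. All unions of one or more members of $\mathcal U$ have rank $|I|$. Our candidates are the members of $\mathcal U$ and the unions of initial parts of the list of its light members.

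Suppose that $I,J$ index a largest non-singular submatrix of $W[U^*,V\setminus U^*]$. Then $U^*$ is a union of members of $\mathcal U$. If one of these is not light, it is balanced. Otherwise, the union of all light members is not light, and the first initial union that is not light is balanced. So some candidate is balanced. There are polynomially many candidates, and they can be computed in $\cls{AC}^1$.

We now build the hierarchy from the top, starting with $V$, which has rank $0$. A singleton is its own child. Any other piece $X$ has the children $X\cap U$ and $X\setminus U$ (as far as they are non-empty), where $U$ has rank at most $k$ and is balanced for the following set $S$.

\smallskip\noindent\textit{Case 1: $\rk(X)\le6k$.} Let $S:=X$. Both children have size at most $2|X|/3$ and rank at most $7k$.

\smallskip\noindent\textit{Case 2: $6k<\rk(X)\le7k$.} Let $S\subseteq V\setminus X$ index a column basis of $W[X,V\setminus X]$, found by exhaustive search. The columns in $S\setminus U$ witness that $\rk(X\cup U)\ge|S\setminus U|\ge\rk(X)/3$. By submodularity, $\rk(X\cap U)\le\frac23\rk(X)+k<6k$. The same argument for $V\setminus U$ bounds $\rk(X\setminus U)$.

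\smallskip
Case~2 never occurs twice in a row, so the height is $O(\log n)$. Each level is a partition of $V$ and is computed from the previous one in $\cls{AC}^1$.
\end{proof}

\section{Computing Bisimilarity}\label{sec:algorithm}

We now combine the two preceding sections. Fix a hierarchy of height $h$. A \emph{window} of level $d$ is a union $Z=X\cup Y$ of two, not necessarily distinct, pieces of level $d$, given together with these pieces. For $d<h$, the \emph{subwindows} of $Z$ are the windows $X'\cup Y'$ of level $d+1$ for which both $X'$ and $Y'$ are among the children of $X$ and $Y$. There are at most six such children and thus at most $21$ subwindows. All subwindows are contained in $Z$, and any two states of $Z$ lie in a common subwindow.

Fix one of the two tests and a number $b$ such that every window has correct advice of length at most $b$. From now on, all advice has length at most $b$. For every window $Z$ and every advice $\alpha$ for $Z$, we define a relation $E(Z,\alpha)\subseteq Z^2$, beginning with the last level.
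\begin{itemize}
\item If $Z$ has level $h$, then every relation on $Z$ is a \emph{candidate} for $Z$.
\item If $Z$ has a smaller level, then the \emph{candidates} for $Z$ are the relations
\[
R_\gamma:=\bigcup_{Z'\text{ subwindow of }Z}E\big(Z',\gamma(Z')\big),
\]
where $\gamma$ ranges over all ways of choosing advice for each subwindow.
\item In both cases, $E(Z,\alpha)$ is the union of all candidates for $Z$ that pass the test for $\alpha$.
\end{itemize}
For most advice, $E(Z,\alpha)$ has no useful meaning, and the algorithm never finds out which advice is honest. The following lemma shows that it does not need to.

\begin{lemma}\label{lem:recursion}
If $\alpha$ is correct advice for a window $Z$, then $E(Z,\alpha)={\sim_Z}$. In particular, $E(V,\varepsilon)={\sim}$ for the window $V$ of level $0$ and the empty advice $\varepsilon$.
\end{lemma}

\begin{proof}
Since $\alpha$ is honest, Lemma~\ref{lem:sound} shows that every candidate that passes the test is contained in $\sim_Z$. This holds regardless of how the candidate was obtained. Hence $E(Z,\alpha)\subseteq{\sim_Z}$.

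Since $\alpha$ is correct, $\sim_Z$ passes the test. For the converse inclusion, it therefore suffices to show that $\sim_Z$ is a candidate. We use downward induction on the level. On level $h$, this holds by definition. On a smaller level, let $\gamma$ choose correct advice for every subwindow. By the induction hypothesis, $R_\gamma$ is the union of the relations $\sim_{Z'}$ over all subwindows $Z'$. As any two states of $Z$ lie in a common subwindow, $R_\gamma={\sim_Z}$.

Finally, $\varepsilon$ is correct for $V$ under both tests, because $\sim$ is stable.
\end{proof}

\begin{lemma}\label{lem:circuit}
Suppose that $b$ and the size of the pieces of the last level are bounded by constants. Then $\sim$ can be computed from the system and the hierarchy by uniform circuits of polynomial size and depth $O(h+1)$. Threshold gates are needed only for $M=\QQ$.
\end{lemma}

\begin{proof}
The hierarchy is given by tables that list the elements and the children of each piece. A window is specified by its level and two piece numbers. We use one gate for each statement $(u,v)\in E(Z,\alpha)$. There are polynomially many windows, at most $(n+1)^{2b}$ lists $\alpha$, and at most $(n+1)^{42b}$ choices $\gamma$. On the last level, there are constantly many candidates per window. On the other levels, each bit of a candidate $R_\gamma$ is a disjunction of at most $21$ bits from the next level, which can be selected in constant depth using the tables.

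It remains to perform the test on a given candidate $R$ in constant depth. Being an equivalence relation is a first-order condition. For $M=\BB$, an entry of $\sig_R(u)$ says whether $u$ has an $a$-transition into the member of $V/R$ that contains a given state. So the substitution test is a first-order condition as well. For $M=\QQ$, the entries of the signatures are iterated sums, which are computable in $\cls{TC}^0$. The span test compares the ranks of two matrices with at most $b+1$ rows, and these ranks are determined by polynomially many determinants of constant order.

Thus each level takes constant depth, and Lemma~\ref{lem:recursion} identifies the output.
\end{proof}

We can now deduce the first two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the hierarchy of Lemma~\ref{lem:hierarchies}(1). By \eqref{eq:subadd}, the frontier of every window has size at most $4(k+1)$. By Lemma~\ref{lem:frontier}, we may use the substitution test with $b:=4(k+1)$. Lemma~\ref{lem:circuit} gives circuits of depth $O(\log n)$.
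\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We use the span test. For the first part, take the hierarchy of Lemma~\ref{lem:hierarchies}(2). By \eqref{eq:subadd} and Lemma~\ref{lem:rank}, we may set $b:=4k$. For the second part, take the hierarchy of Lemma~\ref{lem:nolayout} and set $b:=14k$. The loops that represent colours do not affect any rank. In both cases, Lemma~\ref{lem:circuit} completes the computation in $\cls{TC}^1$.
\end{proof}

\section{Hierarchical Systems}\label{sec:hier}

We use hierarchical definitions in the style of Lengauer and Wagner \cite{lenwag92}. A \emph{hierarchical system} is a sequence of \emph{modules} $H_1,\dots,H_m$. The module $H_i$ consists of a system, a list of distinct states called its \emph{pins}, and a list of \emph{calls}. A call is a pair $(j,\bar z)$, where $j<i$ and $\bar z$ is a tuple of states of $H_i$ with one entry for each pin of $H_j$. The tuple may contain repetitions.

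The \emph{expansion} of $H_i$ arises from its system by adding, for each call $(j,\bar z)$, a fresh copy of the expansion of $H_j$, and identifying the pins of the copy with the entries of $\bar z$. The weights of transitions that become parallel are added. We are to decide whether two given states of $H_m$ are bisimilar in the expansion of $H_m$. Hierarchical state machines, whose modules have entry and exit states, are a special case.

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
We begin with the upper bound. For $M=\QQ$, we first multiply all weights by a common denominator, which does not change $\sim$.

An \emph{instance} is a sequence of nested calls that starts in $H_m$. The instances form a tree whose root is the empty sequence. Each instance $t$ contributes a copy of a module to the expansion, and we let $\beta(t)$ be the set of states of this copy. Then $|\beta(t)|\le n$. A state of the expansion is named by the highest instance $t$ whose bag contains it, together with a state of the module of $t$. These names have polynomial length. The sets $\beta(t)$ and the weights $W_a(u,v)$ are computable in polynomial space, the latter by summing over all instances.

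Let $t$ be an instance with children $t_1,\dots,t_c$. For $0\le j\le c$, let $X(t,j)$ be the union of $\beta(t)$ and all bags in the subtrees of $t_1,\dots,t_j$. Write $X(t):=X(t,c)$. For $j\ge1$, the children of $X(t,j)$ are $X(t,j-1)$ and $X(t_j)$. The piece $X(t,0)=\beta(t)$ is its own only child. Starting from the piece $X(t)=V$ of the root instance, this defines a hierarchy. Since no module occurs twice on a branch of the tree of instances, every chain of children reaches a bag after at most $n$ steps. So we may take height $n$, and the pieces of the last level have size at most $n$.

A state in $X(t,j)\setminus\beta(t)$ belongs only to instances in the subtrees of $t_1,\dots,t_j$, so all its successors lie in $X(t,j)$. Hence $\partial X(t,j)\subseteq\beta(t)$. By \eqref{eq:subadd} and Lemma~\ref{lem:frontier}, Lemma~\ref{lem:recursion} holds for the substitution test with $b:=2n$.

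We decide the statements $(u,v)\in E(Z,\alpha)$ recursively, without storing any relation $E(Z,\alpha)$. A window, its advice, and a choice $\gamma$ each take polynomially many bits. So does a candidate on the last level. We run through all candidates and perform the test by nested loops over labels and names of states. Whenever we need a bit of $R_\gamma$, we recompute it with at most $21$ recursive calls. The entries of signatures have polynomially many bits. The recursion has depth $n$ and needs polynomial space on each level, which proves membership in \cls{PSPACE}.

For $M=\BB$, the lower bound is due to \cite{bregolsan12}. We include a short reduction that works for our definition and for both monoids. All weights are $1$. Call a pair of states \emph{true} if they are bisimilar, and \emph{false} otherwise. Two states without transitions form a true pair, and adding a loop to one of them yields a false pair. Let $\langle x,y\rangle$ denote a new state with a $1$-transition to $x$ and a $2$-transition to $y$. The conjunction of two pairs $(x,x')$ and $(y,y')$ is computed by the pair $(\langle x,y\rangle,\langle x',y'\rangle)$. Their disjunction is computed by a pair $(z,z')$ where $z$ has $0$-transitions to $\langle x,y\rangle$ and $\langle x',y'\rangle$, and $z'$ has $0$-transitions to $\langle x,y'\rangle$ and $\langle x',y\rangle$. Indeed, $z\sim z'$ forces $\langle x,y\rangle$ to be bisimilar to a successor of $z'$, so that $x\sim x'$ or $y\sim y'$. Conversely, either condition matches the successors bijectively.

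Now consider a quantified Boolean formula $Q_1p_1\dots Q_rp_r\,\varphi$, where $\varphi$ is built from literals by at least one conjunction or disjunction. For $i=r,\dots,0$, we define a module $N_i$. Its pins form one input pair for each literal over $p_1,\dots,p_i$ and one output pair. The module $N_r$ evaluates $\varphi$ with the above gadgets. The module $N_{i-1}$ contains a true and a false pair and calls $N_i$ twice. It passes on its own input pairs and supplies the two possible values for $(p_i,\neg p_i)$. It then combines the two outputs by a conjunction or a disjunction, according to $Q_i$. By induction, the output pair of $N_0$ is true if and only if the formula is true.
\end{proof}

A \emph{non-linear straight-line grammar} is a sequence of rules $B_i(y_1,\dots,y_{r_i})\to t_i$. The term $t_i$ is built from terminal symbols, non-terminals $B_j$ with $j<i$, and the parameters $y_1,\dots,y_{r_i}$, each of which may occur any number of times. The last non-terminal has no parameters and derives a single tree, possibly of doubly exponential size.

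\begin{proof}[Proof of Corollary~\ref{cor:grammar}]
Both problems are \cls{PSPACE}-hard by \cite{lohmanpet15}. For the upper bound, first eliminate, in increasing order of $i$, the rules whose right-hand side is a parameter, by applying them wherever possible. This does not enlarge the grammar.

Then turn each rule into a module. Its states are the parameters and the nodes of $t_i$, where all occurrences of a parameter are identified with that parameter. Its pins are the root of $t_i$ and the parameters. A node with a terminal symbol gets this symbol as its colour, and it gets a transition of weight $1$ to each of its children, with parallel weights added. A node with a non-terminal $B_j$ gives rise to a call of the module for $B_j$, whose tuple consists of the node and its children. A final module calls the last modules of both input grammars.

Apart from the loops for colours, the expansion is acyclic, and unfolding it from the two roots gives the two derived trees. By induction on the height, two states are bisimilar over $\QQ$ if and only if their unfoldings are isomorphic as unordered trees. They are bisimilar over $\BB$ if and only if their unfoldings are bisimilar. So Theorem~\ref{thm:hier} applies.
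\end{proof}

\section{Lower Bounds}\label{sec:hard}

Lemma~\ref{lem:rank} uses subtraction. Over $\BB$, adding a successor to a state may have no effect, and we can exploit this to look up a state in a large set.

Let $\tau$ be a distinguished label. The \emph{saturation} of a labelled transition system has a $\tau$-transition from $u$ to $v$ whenever there is a possibly empty path of $\tau$-transitions from $u$ to $v$. For $a\ne\tau$, it has an $a$-transition whenever there is a path labelled by a word in $\tau^*a\tau^*$. \emph{Weak bisimilarity} is bisimilarity in the saturation \cite{mil89}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Both problems are in \cls{P}. We reduce from the monotone circuit value problem \cite{gol77}, written as follows. There are variables $1,\dots,m$ and rules $i\leftarrow J$ with $J\subseteq\{1,\dots,i-1\}$ and $|J|\le2$. A variable $i$ is \emph{true} if there is a rule $i\leftarrow J$ such that all $j\in J$ are true. We have to decide whether $m$ is true.

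To give a state the \emph{name} $i$ means to attach to it a new path of $i$ transitions labelled $b$. We construct a system $\mathcal S$ with a \emph{hub} $g$ and a state $p_r$ for each rule $r$, using the following gadget. A \emph{query for $j$} is a new state $q$ with an $a$-transition to a new state $t_q$. The state $t_q$ has the name $j$ and a $c$-transition to $g$. In addition, $q$ has an $a$-transition to $p_r$ for every rule $r$.

The hub has an $a$-transition to every $p_r$. For the rule $r=(i\leftarrow J)$, the state $p_r$ has the name $i$, a $c$-transition to $g$, and, for each $j\in J$, a $c$-transition to a new query for $j$. Finally, we add one further query $q^*$ for $m$. Comparing signatures gives two facts about a query $q$ for $j$.
\begin{enumerate}
\item[(i)] $q\sim g$ if and only if $t_q\sim p_r$ for some rule $r$.
\item[(ii)] $t_q\sim p_r$ if and only if $r$ has the form $j\leftarrow J$ and all queries attached to $p_r$ are bisimilar to $g$.
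\end{enumerate}
By induction on $j$, a query for $j$ is bisimilar to $g$ if and only if $j$ is true. So $q^*\sim g$ if and only if $m$ is true.

If we delete the hub and the transitions from queries to the states $p_r$, a disjoint union of trees remains. Each tree has at most five states besides those on at most three name paths. We build these trees one after the other with constantly many marks, keeping one mark each for the finished states of the forms $p_r$, $q$, and $t_q$, and one for all other finished states. The deleted transitions depend only on these marks and can be inserted at the end, along with the hub. This yields a $k$-expression for a constant $k$ in logarithmic space, which proves the first part.

For the second part, let $\mathcal S'$ be obtained from $\mathcal S$ by replacing, for each query $q$, the transitions from $q$ to the states $p_r$ by a single $\tau$-transition from $q$ to $g$. Deleting $g$ from $\mathcal S'$ leaves the trees just described, so $\mathcal S'$ has bounded path width. The saturation of $\mathcal S'$ is $\mathcal S$ with a $\tau$-loop at every state and a $\tau$-transition from every query to $g$.

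Facts (i) and (ii) remain valid in the saturation. The forward implications follow from the $a$-, $b$-, and $c$-transitions as before. For the backward implications, apply Lemma~\ref{lem:upto} to the equivalence relation with the single class $\{q,g\}$ or $\{t_q,p_r\}$, respectively. All $\tau$-transitions from the two states stay within this class, so their signatures also agree on the label $\tau$. Hence $q^*$ and $g$ are weakly bisimilar in $\mathcal S'$ if and only if $m$ is true.
\end{proof}

\section{Conclusion}

We have shown that bisimilarity on systems of bounded tree width can be computed in logarithmic parallel time, and we have determined its complexity for hierarchical systems and for non-linear tree grammars. Decompositions of logarithmic height, as used for isomorphism, thus also serve for coarser equivalences, provided that an interface is described by pairs of equivalent states.

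The exact complexity for bounded tree width remains open. The problem is hard for logarithmic space already on trees \cite{gangolloh16}, and we do not know whether logarithmic space suffices in general. Our circuits have size $n^{O(k)}$, and it would be interesting to achieve polylogarithmic depth with size $f(k)\cdot n^{O(1)}$.

Another question is whether bisimilarity, or at least Colour Refinement, is in \cls{NC} on planar graphs. Their separators are too large for us to try all advice, so a positive answer would need a further idea.

\end{document}
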